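\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\dfemph}[1]{\emph{#1}}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Five Points Force a Simple Braid to Have Positive Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robitaille and Trinh showed that a random simple braid on $n$ strands has
positive topological entropy with probability tending to $1$.
We give a short proof, by showing that the entropy is positive whenever five
successive points in one cycle of the permutation are ordered like
$1, 2, 4, 3, 5$.
It follows that the proportion of simple braids with zero entropy is at most
$(119/120)^{\lfloor n/5 \rfloor}$.
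\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction}

\subsection{}

Write $\Br_n$ for the group of $n$-strand braids.
The \dfemph{permutation} of a braid is the element $w \in S_n$ such that the
strand starting at position $x$ ends at position $w(x)$.
A braid is called \dfemph{simple} if it has a diagram with only positive
crossings, in which no pair of strands crosses twice.
Each $w \in S_n$ is the permutation of exactly one simple braid $\sigma_w$
\cite{em}.

A braid $\beta$ is also an isotopy class of homeomorphisms of a disk with $n$
marked points, the boundary being fixed.
Its \dfemph{entropy} $h(\beta)$ is the infimum of the topological entropies
\cite{akm} of the homeomorphisms in this class.
The purpose of this note is to give a short proof of the main theorem of
\cite{rt}:

\begin{thm}[Robitaille--Trinh]\label{thm:main}
As $n \to \infty$, the probability that a uniformly random simple braid on $n$
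strands has positive entropy tends to $1$.
\end{thm}

We deduce it, with an exponential rate (Theorem \ref{thm:quantitative}), from a
local criterion:

\begin{thm}\label{thm:pattern}
Let $w \in S_n$.
Then $h(\sigma_w) > 0$ if there is some $x$ with
\begin{equation}\label{eq:pattern}
x < w(x) < w^3(x) < w^2(x) < w^4(x).
\end{equation}
\end{thm}

The idea is to go once around the cycle of $x$, say of length $m$, counting the
crossings $c_1$ between strands one step apart and the crossings $c_2$ between
strands two steps apart.
Zero entropy forces $c_1 = c_2$ or $m \mid c_1$, whereas \eqref{eq:pattern}
forces $0 \leq c_2 < c_1 < m$.

\subsection{}

The proof in \cite{rt}, which first appeared in the report \cite{robitaille},
extracts a $3$-strand braid from each long cycle whose length is divisible by
$3$.
Using the Burau bound of Fried and Kolev and a case analysis in
$\mathrm{SL}_2(\mathbb{Z})$, it shows that such a cycle produces positive
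entropy with probability at least $6^{-6}$.
Generating-function asymptotics then supply many such cycles.

The present argument needs none of these steps.
Its one substantial input is the Nielsen--Thurston classification, which takes
the place of the Burau bound.
We do not address the conjecture in \cite{rt} that almost all simple braids are
pseudo-Anosov, a counterpart to the theorem of Caruso and Wiest on long braids
with a fixed number of strands \cite{cw}.

\subsection{}

Several ingredients are borrowed.
From \cite{rt} we take the idea of restricting to one cycle and following
strands a fixed number of steps apart.
The description of zero-entropy periodic orbits by cabling goes back to
Gambaudo, van Strien, and Tresser \cite{gst} and to Llibre and MacKay \cite{lm}.
Linking numbers have been used to rule out cablings by Hirose and Kin
\cite[Lem.\ 2.4]{hk} and by Shimizu and Yaguchi \cite{sy}, among others.
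The inequality $c_2 \leq c_1$ is an elementary case of cyclic variation
diminishing \cite{sw}, and the bijection in Section \ref{sec:count} is that of
R\'enyi and Foata \cite[\S 1.3]{stanley}.
To our knowledge, Theorem \ref{thm:pattern} and the exponential rate are new.

\section{Topological Entropy}\label{sec:entropy}

Here we recall two standard facts about entropy and turn the second into a
statement about crossings.

\subsection{}

Suppose that $\beta'$ is obtained from $\beta$ by keeping only the strands in
one cycle of its permutation.
Any homeomorphism representing $\beta$ also represents $\beta'$ once the other
marked points are forgotten.
Hence
\begin{equation}\label{eq:delete}
h(\beta) \geq h(\beta').
\end{equation}

\subsection{}

A braid is \dfemph{periodic} if some positive power of it is a power of the full
twist $\Delta^2$.
A \dfemph{cable} of $\alpha \in \Br_p$ is a braid obtained by thickening the
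strands of $\alpha$ to $p$ tubes and placing a braid of one or more strands in
each tube.
We use the Nielsen--Thurston classification \cite{thurston} in the following
form.

\begin{thm}[Thurston]\label{thm:nt}
A braid $\beta$ on at least two strands is conjugate to a cable of a braid
$\alpha$, also on at least two strands, that is periodic or pseudo-Anosov.
If $\alpha$ is pseudo-Anosov, then $h(\beta) > 0$.
\end{thm}

To match this with the usual statement, take $\alpha = \beta$ when $\beta$ is
periodic or pseudo-Anosov.
Otherwise, conjugate $\beta$ so that the outermost curves of its canonical
reduction system are round.
These curves, together with small circles around the marked points outside them,
sweep out the tubes \cite[\S\S 2, 5.1]{gw}.
There are at least two tubes, as no reducing curve encloses every marked point.
The braid $\alpha$ that they form is the outermost Nielsen--Thurston component
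of $\beta$, so it is periodic or pseudo-Anosov \cite[Ch.\ 13]{fm}.
Finally, a braid with a pseudo-Anosov component has positive entropy; see
\cite[Exp.\ 10]{flp} and \cite{bb}.

\subsection{}

For $x \neq y$, let $\cro_\beta(x, y)$ be the number of crossings, counted with
sign, between the strands of $\beta$ that start at $x$ and $y$.
It does not depend on the diagram.
If $\beta$ has permutation $w$, and $\beta\gamma$ means $\beta$ followed by
$\gamma$, then
\begin{equation}\label{eq:product}
\cro_{\beta\gamma}(x, y) = \cro_\beta(x, y) + \cro_\gamma(w(x), w(y)).
\end{equation}

Now let $\beta$ have $m \geq 3$ strands, and suppose that $w$ is an $m$-cycle.
For $d = 1, 2$, put
\[
c_d(\beta) = \sum_{x = 1}^m \cro_\beta(x, w^d(x)).
\]
By \eqref{eq:product}, $c_d(\beta) = \cro_{\beta^m}(x, w^d(x))$ for every $x$.
In other words, $c_d(\beta)$ is twice a linking number of the pure braid
$\beta^m$.

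These numbers are conjugacy invariants.
Indeed, if $\gamma$ has permutation $u$, then $\gamma\beta\gamma^{-1}$ has
permutation $u^{-1} \circ w \circ u$, and \eqref{eq:product} gives
$\cro_{\gamma\beta^m\gamma^{-1}}(x, y) = \cro_{\beta^m}(u(x), u(y))$, because
the contributions of $\gamma$ and $\gamma^{-1}$ cancel.

\begin{lem}\label{lem:zero}
Let $\beta$ be a braid on $m \geq 3$ strands whose permutation $w$ is an
$m$-cycle.
If $h(\beta) = 0$, then $c_1(\beta) = c_2(\beta)$ or $m$ divides $c_1(\beta)$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:nt} and conjugacy invariance, we may assume that $\beta$ is
a cable of a periodic braid $\alpha \in \Br_p$ with $p \geq 2$.
Since $w$ is a single cycle, it permutes the $p$ tubes cyclically.
So for each $x$, the strands starting at $x, w(x), \ldots, w^{p - 1}(x)$ lie in
different tubes.
Note that strands in different tubes have the same signed number of crossings as
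the tubes themselves.

If $p = 2$, then $\alpha$ consists of $k$ half twists for some
$k \in \mathbb{Z}$.
Each of the $m$ terms in $c_1(\beta)$ equals $k$, so $c_1(\beta) = mk$.

If $p \geq 3$, write $\alpha^N = \Delta^{2j}$ with $N > 0$.
Then $\beta^{mN}$ is a cable of $\Delta^{2jm}$, so any two of its tubes have
$2jm$ signed crossings.
As $\beta^m$ is pure,
\[
N c_d(\beta) = \cro_{\beta^{mN}}(x, w^d(x)) = 2jm
\quad\text{for both $d = 1$ and $d = 2$}. \qedhere
\]
\end{proof}

\section{Simple Braids}\label{sec:braids}

In a simple braid, two strands cross once if their order is reversed, and
otherwise not at all.
This lets us read off $c_1$ and $c_2$ as numbers of sign changes.

\begin{proof}[Proof of Theorem \ref{thm:pattern}]
Let $m \geq 5$ be the length of the cycle of $x$, and put $x_i = w^i(x)$ for
$i \in \mathbb{Z}/m\mathbb{Z}$.
Let $\beta$ be formed by the strands of $\sigma_w$ that start at the $x_i$, and
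write $c_d = c_d(\beta)$.
By \eqref{eq:delete}, it is enough to show that $h(\beta) > 0$.

The strands starting at $x_i$ and $x_{i + d}$ cross exactly when
$x_{i + d} - x_i$ and $x_{i + d + 1} - x_{i + 1}$ have opposite signs.
Thus $c_1$ and $c_2$ count the sign changes in the cyclic sequences
\[
s_i = \sgn(x_{i + 1} - x_i)
\quad\text{and}\quad
t_i = \sgn(x_{i + 2} - x_i),
\]
respectively.
The hypothesis $x_0 < x_1 < x_3 < x_2 < x_4$ gives
\[
s_0 = s_1 = +
\quad\text{and}\quad
(t_1, s_2, t_2) = (+, -, +).
\]
From $s_0 = s_1$, we get $c_1 < m$.

Next, $x_{i + 2} - x_i$ is the sum of $x_{i + 1} - x_i$ and
$x_{i + 2} - x_{i + 1}$, so $t_i$ equals $s_i$ or $s_{i + 1}$.
Inserting $t_i$ between $s_i$ and $s_{i + 1}$ therefore creates no new sign
change, and the cyclic sequence
\[
s_0,\ t_0,\ s_1,\ t_1,\ \ldots,\ s_{m - 1},\ t_{m - 1}
\]
has exactly $c_1$ sign changes.
Now erase the $s_i$ one at a time.
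No erasure adds a sign change, and erasing $s_2$ removes two.
Hence $c_2 < c_1$.

We have shown that $0 \leq c_2 < c_1 < m$.
So $c_1$ is neither equal to $c_2$ nor divisible by $m$, and
Lemma \ref{lem:zero} gives $h(\beta) > 0$.
\end{proof}

\section{Permutations That Avoid the Pattern}\label{sec:count}

\begin{lem}\label{lem:count}
The proportion of $w \in S_n$ for which no $x$ satisfies \eqref{eq:pattern} is
at most $(119/120)^{\lfloor n/5 \rfloor}$.
\end{lem}

\begin{proof}
Write each cycle of $w$ starting from its least element, list the cycles in
decreasing order of their least elements, and erase the parentheses.
This is a bijection from $S_n$ to the set of words that use each of
$1, \ldots, n$ once: we recover $w$ by opening a new cycle at each letter that
is smaller than all letters before it.

In a uniformly random such word, mark off $\lfloor n/5 \rfloor$ disjoint blocks
of five adjacent letters.
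The relative orders within the blocks are independent and uniform.
So with probability $1 - (119/120)^{\lfloor n/5 \rfloor}$, some block
$a_0 a_1 a_2 a_3 a_4$ satisfies $a_0 < a_1 < a_3 < a_2 < a_4$.
In such a block, $a_1, \ldots, a_4$ all exceed $a_0$, so none of them opens a
new cycle.
Hence $a_i = w^i(a_0)$ for $i \leq 4$, and $x = a_0$ satisfies
\eqref{eq:pattern}.
\end{proof}

\section{Conclusion}

\noindent
Theorem \ref{thm:main} now follows, in an explicit form.

\begin{thm}\label{thm:quantitative}
For every $n \geq 1$, a uniformly random simple braid on $n$ strands has
positive entropy with probability at least
\[
1 - \left(\frac{119}{120}\right)^{\lfloor n/5 \rfloor}.
\]
\end{thm}

\begin{proof}
The map $w \mapsto \sigma_w$ is a bijection from $S_n$ to the set of simple
braids on $n$ strands.
Apply Theorem \ref{thm:pattern} and Lemma \ref{lem:count}.
\end{proof}

\begin{rem}
The quantitative bound in \cite[\S 5]{rt} is $1 - (1 - 6^{-6})^r$ times the
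proportion of permutations having at least $r$ cycles whose lengths are
multiples of $3$ and at least $21$.
It vanishes unless $n \geq 21r$, in which case $\lfloor n/5 \rfloor \geq r$.
So the bound in Theorem \ref{thm:quantitative} is at least as large for all $n$
and $r$.
\end{rem}

\end{document}
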